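\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\def\rk{\mathrm{rk}_2}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}

\title{The complexity of approximating the rank polynomial of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rank polynomial $R'_2(G;\lambda,\mu)$ of Ge and \v{S}tefankovi\v{c}
counts, at the point $(1/2,1)$, the independent sets of a bipartite graph
(\#{\sc BIS}). They conjectured that the single bond flip chain for this
polynomial mixes rapidly for all $\lambda,\mu>0$. Goldberg and Jerrum
refuted the conjecture at $(1/2,1)$.

We prove that approximating $R'_2$ is NP-hard for every $\mu>0$ and every
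$0<\lambda<1$ other than $\lambda=1/2$. This holds on graphs of bounded
degree, and even when an exponential error factor is allowed. Thus
\#{\sc BIS} lies on a line that has NP-hard problems arbitrarily close to it
on both sides.

We also settle the conjecture at every point: the chain mixes rapidly on all
bipartite graphs if and only if $\lambda\geq 1$. For $0<\mu\leq 1$ we obtain
a trichotomy. The polynomial has an FPRAS if $\lambda\geq 1$, is equivalent
to \#{\sc BIS} if $\lambda=1/2$, and is NP-hard to approximate for all other
$\lambda>0$.
\end{abstract}

\section{Introduction}

Counting independent sets in bipartite graphs (\#{\sc BIS}) is the standard
example of an approximate counting problem that is neither known to have a
fully polynomial randomized approximation scheme (FPRAS) nor known to be
NP-hard. Many problems are equivalent to it under approximation-preserving
reductions (AP-reductions)~\cite{DGGJ}. Ge and \v{S}tefankovi\v{c}~\cite{GS}
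proposed to attack it through the following polynomial.

\begin{definition}
For a bipartite graph $G=(U\cup W,E)$ let
$$
R'_2(G;\lambda,\mu)=\sum_{S\subseteq E}\lambda^{\rk(B_S)}\mu^{|S|},
$$
where $B_S$ is the $U\times W$ adjacency matrix of $(U\cup W,S)$ and $\rk$
denotes rank over $\F_2$.
\end{definition}

They proved that $G$ has $2^{|U|+|W|-|E|}R'_2(G;1/2,1)$ independent sets.
To approximate $R'_2$ they suggested sampling from the distribution
$\pi(S)\propto\lambda^{\rk(B_S)}\mu^{|S|}$ with a Markov chain.

\begin{definition}\label{def:chain}
From a state $S\subseteq E$, the {\em single bond flip chain} chooses a
uniformly random $e\in E$ and moves to $S\oplus\{e\}$ with probability
$\frac12\min\{1,\pi(S\oplus\{e\})/\pi(S)\}$. Otherwise it stays at $S$.
\end{definition}

Conjecture~1 of~\cite{GS} states that this chain mixes in polynomial time for
all fixed $\lambda,\mu>0$. It was proved there for trees. Goldberg and
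Jerrum~\cite{GJ12} gave a counterexample at $(\lambda,\mu)=(1/2,1)$. Their
result concerns local Markov chains, and it leaves open whether some other
algorithm approximates $R'_2$ on the whole positive quadrant.

Recent work makes that question more pressing. Liu and Yin~\cite{LY}
approximate \#{\sc BIS} in time $\exp(\widetilde O(n^{1/3}))$. Their method
also covers the random cluster model for all $q\geq 1$, and it was the
resemblance of $R'_2$ to that model that motivated the conjecture. To our
knowledge, no point with $\lambda,\mu>0$ was known at which $R'_2$ is NP-hard
to approximate. Our main result is that all points with $\lambda<1$ are
NP-hard, except possibly those on the line through \#{\sc BIS}.

\begin{theorem}\label{thm:hard}
Fix $\mu>0$ and $0<\lambda<1$ with $\lambda\neq 1/2$. There are constants
$\Delta$ and $c>0$ such that it is NP-hard to approximate
$R'_2(G;\lambda,\mu)$ within a factor of $e^{cn}$ on $n$-vertex bipartite
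graphs of maximum degree at most $\Delta$.
\end{theorem}

We prove Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. The error factor
is best possible up to the value of $c$, since $(1+\mu)^{|E|}$ approximates
$R'_2$ within $\lambda^{-n}$.

\begin{remark}\label{rem:sample}
We have $R'_2(G-e;\lambda,\mu)/R'_2(G;\lambda,\mu)=\pi(e\notin S)$, and this
probability is at least $1/(1+\mu\max\{\lambda,1/\lambda\})$. By the standard
product estimator~\cite{JVV}, a polynomial-time approximate sampler for $\pi$
therefore gives an FPRAS. So at the points of Theorem~\ref{thm:hard} there is
no efficient sampler of any kind, unless {\rm NP}$=${\rm RP}.
\end{remark}

Next we determine exactly where the conjecture holds. Let $\tau(\varepsilon)$
be the number of steps after which the chain is within total variation
distance $\varepsilon$ of $\pi$ from every initial state.

\begin{theorem}\label{thm:mix}
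Fix $\lambda,\mu>0$.
\begin{itemize}
\item If $\lambda\geq 1$, then on every bipartite graph with $m\geq 1$ edges
the single bond flip chain has spectral gap at least $1/(2\lambda m)$, and
$\tau(\varepsilon)=O(m^2+m\log(1/\varepsilon))$.
\item If $\lambda<1$, then there are bipartite graphs on $4N$ vertices for
which $\tau(1/4)=e^{\Omega(N)}$.
\end{itemize}
\end{theorem}

The second part extends~\cite{GJ12} from one point to the whole strip
$\lambda<1$. The first part applies the transport method that was recently
developed for counting common bases of two matroids by OpenAI~\cite{OAI} and
by Chen and Liu~\cite{CL}. In particular, Chen and Liu prove a general
Poincar\'e inequality for pointwise products of two measures, and use it to
bound the spectral gap of Glauber dynamics on common independent sets. We
give a short direct proof for $R'_2$ in Section~\ref{sec:mix}, and we claim
no novelty for its method.

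Together these results give the following classification, proved in
Section~\ref{sec:class}.

\begin{theorem}\label{thm:class}
Approximate evaluation of $R'_2$ at a rational point with $\lambda,\mu>0$
\begin{itemize}
\item has an FPRAS when $\lambda\geq 1$;
\item is NP-hard when $\lambda<1$ and $\lambda\neq 1/2$;
\item is \#{\sc BIS}-hard when $\lambda=1/2$, and is \#{\sc BIS}-equivalent
if in addition $\mu\leq 1$ (both under AP-reductions).
\end{itemize}
\end{theorem}

We do not decide whether \#{\sc BIS} itself has an FPRAS, and on the
half-line $\lambda=1/2$, $\mu>1$ we prove only \#{\sc BIS}-hardness.

\begin{remark}
The case $\mu=1$ is a statement about random matrices. Let $B$ be a uniformly
random matrix over $\F_2$ subject to a given pattern of forced zeros, and
consider approximating the moment $\E\,|\ker B|^{s}$. Up to a trivial factor
this is $R'_2$ at $\lambda=2^{-s}$. The problem is easy for $s\leq 0$, it is
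\#{\sc BIS} for $s=1$, and it is NP-hard for every other $s>0$.
\end{remark}

For an arbitrary graph, \cite{GS} defines
$R_2(G;q,\mu)=\sum_{S\subseteq E}q^{\rk(A_S)}\mu^{|S|}$, where $A_S$ is the
full adjacency matrix of $(V,S)$. Here the exceptional line disappears.

\begin{theorem}\label{thm:general}
Fix $\mu>0$ and $0<q<1$. There are constants $\Delta$ and $c>0$ such that it
is NP-hard to approximate $R_2(G;q,\mu)$ within a factor of $e^{cn}$ on
$n$-vertex graphs of maximum degree at most $\Delta$.
\end{theorem}

The hardness proofs follow the familiar plan of reducing from {\sc Max-Cut}
with a gadget that has two phases (see, e.\,g., \cite{Sly,SS}). Our gadget,
analyzed in Section~\ref{sec:switch}, is a symmetric version of the graph
used in~\cite{GJ12}. On bipartite graphs this plan usually gives only
\#{\sc BIS}-hardness~\cite{CGG}, because the available connections make the
phases of neighboring gadgets agree. The main step is to find a bipartite
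connection that makes them disagree.

When $1/\lambda=Q$ is a power of $2$, the polynomial is the partition function
of a spin system whose spins are the $Q$ vectors of a binary vector space. A
nonzero vector is orthogonal to $Q/2-1$ nonzero vectors. We build graphs in
which these orthogonal pairs dominate the interaction between two terminals.
The resulting formulas hold for all real $Q>0$. One construction works when
$Q/2-1$ is positive, and another works when it is negative. The factor
vanishes exactly at $\lambda=1/2$.

\section{A gadget with two phases}\label{sec:switch}

In this section and the next, $0<\lambda<1$ and $\mu>0$ are fixed. We treat
bipartite and general graphs together. For a set of edges $S$ let
$r(S)=\rk(A_S)/2$; in a bipartite graph this equals $\rk(B_S)$. For a vertex
set $X$, let $S-X$ be the set of edges of $S$ that do not meet $X$. Deleting a
vertex removes one row and one column of $A_S$, so
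\begin{equation}\label{eq:delete}
r(S)-|X|\leq r(S-X)\leq r(S).
\end{equation}

Let $\rho=\mu/(1+\mu)$, let $S$ contain each edge of $G$ independently with
probability $\rho$, and put
$$
\Phi(G)=\E\,\lambda^{r(S)}.
$$
Then $(1+\mu)^{|E|}\Phi(G)$ equals $R_2(G;\sqrt\lambda,\mu)$, and for
bipartite $G$ it equals $R'_2(G;\lambda,\mu)$. We write
$$
\omega=1-\rho+\rho\lambda<1
$$
for the value of $\Phi$ on a single edge.

\begin{definition}
Let $T^+,T^-$ be disjoint sets of $t$ vertices each in a graph $H$. To
{\em attach a switch of size $N$} to $(T^+,T^-)$, add two new sets $X,Y$ of
$N$ vertices each. Add all edges between $X$ and $Y$, between $T^+$ and $Y$,
and between $X$ and $T^-$. Finally, join each vertex of $X\cup Y$ to its own
new leaf.
\end{definition}

If $H$ is bipartite with $T^+\subseteq U$ and $T^-\subseteq W$, then the new
graph is bipartite. The next lemma says that a switch acts by deleting one of
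the two sets $T^+,T^-$, whatever the rest of the graph is.

\begin{lemma}\label{lem:switch}
There are constants $c_0,C_0>0$, depending only on $\lambda$ and $\mu$, with
the following property. Let $G$ be obtained from $H$ by attaching a switch of
size $N\geq C_0(t+1)$ to $(T^+,T^-)$, and let $\kappa=\lambda^{N+t}\omega^N$.
Then
$$
\left|\frac{\Phi(G)}{\kappa\,\big(\Phi(H-T^+)+\Phi(H-T^-)\big)}-1\right|
\leq e^{-c_0N}.
$$
\end{lemma}

The proof needs two facts about rank. The second rests on an observation of
Odlyzko~\cite{Odl}.

\begin{lemma}\label{lem:elim}
Let $P,P'$ be disjoint vertex sets such that every edge of $S$ that meets $P'$
has its other end in $P$. If the $P\times P'$ block of $A_S$ has rank $|P|$,
then $r(S)=|P|+r(S-P)$.
\end{lemma}

\begin{proof}
Order the vertices as $P$, then $P'$, then the rest. We have
$$
A_S=\begin{pmatrix} A_1 & D & A_2\\ D^{\rm T} & 0 & 0\\
A_2^{\rm T} & 0 & A_3\end{pmatrix}.
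$$
The columns of $D$ span $\F_2^P$. Hence column operations clear $A_1$ and
$A_2$, and row operations clear $A_2^{\rm T}$, without changing the other
blocks. The rank is $2|P|+\rk(A_3)$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $D$ be a $k\times l$ matrix, $k\leq l$, whose entries are independent and
equal to $1$ with probability $\rho$. Let $d=k-\rk(D)$ and
$\theta=\max\{\rho,1-\rho\}$. Then for every $z\geq 1$,
$$
\Pr(d>0)\leq\frac{\theta^{l-k}}{1-\theta}
\qquad\mbox{and}\qquad
\E\,z^{d}\leq\exp\left(\frac{z-1}{1-\theta}\right).
$$
\end{lemma}

\begin{proof}
The number $d$ counts the rows that lie in the span of the earlier rows. A
vector in the span of the first $i-1$ rows is determined by some fixed set of
$i-1$ of its coordinates. So, given those rows, row $i$ lies in their span
with probability at most $\theta^{l-i+1}$. Summing over $i$ gives the first
bound. Taking conditional expectations one row at a time gives
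$\E\,z^d\leq\prod_{i=1}^k(1+(z-1)\theta^{l-i+1})$, and hence the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $a$ and $b$ be the numbers of leaf edges of $S$ at $X$ and at $Y$. They
are independent binomial variables with parameters $N$ and $\rho$, so
$\E\lambda^a=\E\lambda^b=\omega^N$. Let $X'\subseteq X$ and $Y'\subseteq Y$
consist of the vertices whose leaf edge is not in $S$. Let $S'$ be the part of
$S$ induced on $V(H)\cup X'\cup Y'$, and let $S_H=S\cap E(H)$. Applying
Lemma~\ref{lem:elim} to each leaf edge in $S$ gives
\begin{equation}\label{eq:leaves}
r(S)=a+b+r(S').
\end{equation}

By strict convexity, $(1-\rho+\rho\sqrt\lambda)^2<\omega$. Choose $\delta>0$
so small that
$$
\gamma:=\lambda^{-\delta/2}(1-\rho+\rho\sqrt\lambda)^2/\omega<1.
$$
If $a-b\leq\delta N$ then
$\lambda^b\leq\lambda^{-\delta N/2}\lambda^{(a+b)/2}$. Therefore
\begin{equation}\label{eq:balanced}
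\E[\lambda^b;\ a-b\leq\delta N]\leq\gamma^N\omega^N,
\end{equation}
and the same holds with $a$ and $b$ exchanged. We take $C_0\geq 2/\delta$, so
that $t\leq\delta N/2$.

Let ${\cal E}^+$ be the event that $a-b>\delta N$ and the
$(X'\cup T^+)\times Y'$ block of $A_S$ has full row rank $N-a+t$. Let
${\cal E}^-$ be the event that $b-a>\delta N$ and the $(Y'\cup T^-)\times X'$
block has full row rank. These events are disjoint and independent of $S_H$.
Let ${\cal B}$ be the event that neither occurs.

On ${\cal E}^+$ we apply Lemma~\ref{lem:elim} to $S'$ with $P=X'\cup T^+$ and
$P'=Y'$. With~\eqref{eq:leaves} this gives
$$
r(S)=N+t+b+r(S_H-T^+).
$$
Condition on the leaf edges, and suppose that $a-b>\delta N$. The block that
defines ${\cal E}^+$ then has at least $\delta N/2$ more columns than rows. By
Lemma~\ref{lem:random}, ${\cal E}^+$ fails with conditional probability at
most $\eta:=\theta^{\delta N/2}/(1-\theta)$. Using~\eqref{eq:balanced}, we get
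\begin{equation}\label{eq:good}
(1-\gamma^N-\eta)\,\kappa\,\Phi(H-T^+)\leq\E[\lambda^{r(S)};{\cal E}^+]
\leq\kappa\,\Phi(H-T^+).
\end{equation}
The same bounds hold for ${\cal E}^-$, with $T^-$ in place of $T^+$.

It remains to bound the contribution of ${\cal B}$. Write the rank of the
$X'\times Y'$ block as $N-\max\{a,b\}-d$. Deleting $T^+\cup T^-$ separates
$X'\cup Y'$ from the rest of $H$. By~\eqref{eq:delete} and~\eqref{eq:leaves},
$$
r(S)\geq N+\min\{a,b\}-d+r(S_H-T^+)-t.
$$
By Lemma~\ref{lem:random} there is a constant $K$ such that the conditional
expectation of $\lambda^{-2d}$, given the leaf edges, is at most $K^2$. By the
Cauchy--Schwarz inequality, the conditional expectation of
$\lambda^{-d}{\bf 1}_{\cal B}$ is always at most $K$, and it is at most
$K\sqrt\eta$ when $|a-b|>\delta N$. We now use
$\lambda^{\min\{a,b\}}\leq\lambda^a+\lambda^b$ and~\eqref{eq:balanced} to
obtain
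\begin{equation}\label{eq:bad}
\E[\lambda^{r(S)};{\cal B}]\leq
2K\lambda^{-2t}(\gamma^N+\sqrt\eta)\,\kappa\,\Phi(H-T^+).
\end{equation}
By~\eqref{eq:good} and~\eqref{eq:bad}, the relative error in the lemma is at
most $\gamma^N+\eta+2K\lambda^{-2t}(\gamma^N+\sqrt\eta)$. This is at most
$e^{-c_0N}$ if $c_0$ is small enough and $C_0$ is large enough.
\end{proof}

Applying Lemma~\ref{lem:switch} to one switch at a time yields the form that
we use in the reductions.

\begin{corollary}\label{cor:switches}
Let $T_i^+,T_i^-$, for $i\in[n]$, be pairwise disjoint sets of $t$ vertices
each in a graph $H$. Let $G$ be obtained by attaching a switch of size
$N\geq C_0(t+1)$ to each pair $(T_i^+,T_i^-)$. For $\sigma\in\{+,-\}^n$ let
$H_\sigma=H-\bigcup_i T_i^{\sigma_i}$. Then
$$
(1-e^{-c_0N})^n\leq\frac{\Phi(G)}{\kappa^n\sum_\sigma\Phi(H_\sigma)}
\leq(1+e^{-c_0N})^n.
$$
\end{corollary}

\section{Hardness of approximation (proof of Theorems~\ref{thm:hard}
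and~\ref{thm:general})}\label{sec:hard}

We connect the switches by small graphs of the following kind.

\begin{definition}
A {\em repulsive link} is a graph $L$ with four distinct terminals
$u^+,u^-,v^+,v^-$ such that, for some numbers $\beta>\alpha>0$ and all
$\sigma,\sigma'\in\{+,-\}$,
$$
\Phi\big(L-\{u^\sigma,v^{\sigma'}\}\big)=
\begin{cases}\alpha & \mbox{if $\sigma=\sigma'$,}\\
\beta & \mbox{if $\sigma\neq\sigma'$.}\end{cases}
$$
The link is {\em bipartite} if $L$ has a bipartition $U\cup W$ with
$u^+,v^+\in U$ and $u^-,v^-\in W$.
\end{definition}

The two edges $\{u^+,v^+\}$ and $\{u^-,v^-\}$ form a repulsive link with
$\alpha=\omega$ and $\beta=1$, but not a bipartite one. The following lemma is
proved in Section~\ref{sec:link}.

\begin{lemma}\label{lem:link}
For every $\mu>0$ and $0<\lambda<1$ with $\lambda\neq 1/2$ there is a
bipartite repulsive link.
\end{lemma}

We reduce from {\sc Max-Cut}. Let ${\rm mc}(F)$ be the size of a maximum cut
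of a graph $F$.

\begin{theorem}[\cite{BK}]\label{thm:maxcut}
There is $\varepsilon_0>0$ such that it is NP-hard to compute ${\rm mc}(F)$
with additive error at most $\varepsilon_0n$ for $3$-regular graphs $F$ on $n$
vertices.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:hard} and~\ref{thm:general}]
For Theorem~\ref{thm:hard}, let $L$ be the link from Lemma~\ref{lem:link}. For
Theorem~\ref{thm:general}, put $\lambda=q^2$ and let $L$ be the two-edge link.
Fix an integer $k$ with $k\ln(\beta/\alpha)\geq 4/\varepsilon_0$, and put
$t=3k$. Fix $N\geq C_0(t+1)$ with $e^{-c_0N}\leq 1/2$. All of these depend
only on $\lambda$ and $\mu$.

Let $F$ be a $3$-regular graph on $[n]$. Let $H$ be the disjoint union of $k$
copies of $L$ for each edge $\{i,j\}$ of $F$, where $i<j$. In each of these
copies, put $u^\pm$ into $T_i^\pm$ and $v^\pm$ into $T_j^\pm$. Every set
$T_i^\pm$ has $t$ vertices. Attach switches as in
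Corollary~\ref{cor:switches} to obtain $G$. The graph $G$ has bounded degree
and $C_1n$ vertices for a constant $C_1$. It is bipartite if $L$ is a
bipartite link.

Let ${\rm cut}(\sigma)$ be the number of edges $\{i,j\}$ of $F$ with
$\sigma_i\neq\sigma_j$. Since $\Phi$ is multiplicative over disjoint unions,
$$
\Phi(H_\sigma)=\alpha^{3kn/2}(\beta/\alpha)^{k\,{\rm cut}(\sigma)}.
$$
The sum over $\sigma$ lies between its largest term and $2^n$ times that term.
Corollary~\ref{cor:switches} gives
$$
\left|\ln\Phi(G)-n\ln\big(\kappa\,\alpha^{3k/2}\big)
-k\ln(\beta/\alpha)\,{\rm mc}(F)\right|\leq n\ln 3.
$$
Take $c=1/C_1$. An approximation of $\Phi(G)$ within $e^{c|V(G)|}=e^n$
determines ${\rm mc}(F)$ with additive error at most
$(1+\ln 3)\varepsilon_0n/4$. The error stays below $\varepsilon_0n$ when the
real constants involved are replaced by fixed, sufficiently close rational
numbers. Theorem~\ref{thm:maxcut} completes the proof.
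\end{proof}

\subsection{Constructing a bipartite link (proof of
Lemma~\ref{lem:link})}\label{sec:link}

Write $Q=1/\lambda$. We first compute under the assumption that $Q=2^k$ for
an integer $k\geq 2$. For $x,y\in\F_2^k$ let $\chi(x,y)=(-1)^{x\cdot y}$. The
next lemma is the $k$-fold version of the identity that relates $R'_2$ to
permissive independent sets in~\cite{GS}.

\begin{lemma}\label{lem:spin}
Let $\lambda=2^{-k}$ with $k\geq 1$, and let $G=(U\cup W,E)$ be bipartite.
Give each vertex $v$ an independent uniformly random spin $x_v\in\F_2^k$. Then
$$
\Phi(G)=\E\prod_{\{u,w\}\in E}\frac{1+\mu\chi(x_u,x_w)}{1+\mu}.
$$
Fixing $x_v=0$ on the right-hand side has the effect of deleting $v$ from $G$.
\end{lemma}

\begin{proof}
For uniformly random $\xi\in\F_2^U$ and $\zeta\in\F_2^W$ we have
$\E(-1)^{\xi^{\rm T}B_S\zeta}=\Pr(\xi^{\rm T}B_S=0)=2^{-\rk(B_S)}$. The $k$
coordinates of the spins are independent, so
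$\E\prod_{\{u,w\}\in S}\chi(x_u,x_w)=\lambda^{\rk(B_S)}$. Now expand the
product over $E$. If $x_v=0$, every edge at $v$ contributes the factor $1$.
\end{proof}

Consider a path of length $3$ whose ends have spins $x$ and $y$. Averaging
over the two inner spins $y',x'$ gives
\begin{align*}
p(x,y)&=\E\,\big(1+\mu\chi(x,y')\big)\big(1+\mu\chi(x',y')\big)
\big(1+\mu\chi(x',y)\big)\\
&=(1+\mu{\bf 1}_{x=0})(1+\mu{\bf 1}_{y=0})
+\lambda\mu\big(1+2\mu+\mu^2\chi(x,y)\big).
\end{align*}
The two summands come from the two terms of the middle factor. With
$s=\lambda\mu(1+\mu)^2$, the value of $p(x,y)$ is
$$
\begin{array}{ll}
p_0=(1+\mu)^2+s & \mbox{if $x=y=0$,}\\
p_1=1+\mu+s & \mbox{if exactly one of $x,y$ is zero,}\\
p_2=1+s & \mbox{if $x,y\neq 0$ and $x\cdot y=0$,}\\
p_3=1+s-2\lambda\mu^3 & \mbox{if $x\cdot y=1$.}
\end{array}
$$
These four expressions make sense for all $\lambda,\mu>0$, and they satisfy
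\begin{equation}\label{eq:order}
p_0>p_1>p_2>|p_3|\qquad\mbox{and}\qquad p_0p_2-p_1^2=s\mu^2>0.
\end{equation}

We use two graphs, each with two terminals that are exchanged by an
automorphism. For such a graph, let $f_i$ be the value of $\Phi$ when $i$ of
the terminals are kept and the other $2-i$ are deleted.

\paragraph{The case $\lambda<1/2$.}
Let $\Theta_M$ consist of $M$ internally disjoint paths of length $3$ between
two terminals. The terminals lie on opposite sides of the bipartition. Put
$a_i=p_i^M$. A nonzero spin is orthogonal to $Q/2-1$ nonzero spins and is not
orthogonal to $Q/2$ spins. So, with the common factor $(1+\mu)^{-3M}$ omitted,
Lemma~\ref{lem:spin} gives
\begin{equation}\label{eq:theta}
\begin{split}
f_0&=a_0,\qquad Qf_1=a_0+(Q-1)a_1,\\
Q^2f_2&=a_0+2(Q-1)a_1+(Q-1)\big((Q/2-1)a_2+(Q/2)a_3\big).
\end{split}
\end{equation}
For fixed $M$ and $\mu$, both sides of each equation are Laurent polynomials
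in $\lambda$. They agree at the infinitely many points $\lambda=2^{-k}$.
Hence \eqref{eq:theta} holds for {\em every} $\lambda>0$.

It follows that, for $Q>1$, the number $f_0f_2-f_1^2$ has the same sign as
$$
(Q/2-1)(p_0p_2)^M+(Q/2)(p_0p_3)^M-(Q-1)p_1^{2M}.
$$
Now let $Q>2$. By~\eqref{eq:order} the first term dominates for large $M$, and
it is positive. Fix $M$ with $f_0f_2>f_1^2$.

Let $L$ be the disjoint union of two copies of $\Theta_M$, one with terminals
$u^+,v^-$ and one with terminals $v^+,u^-$. Deleting $u^\sigma$ and $v^\sigma$
removes one terminal from each copy, so $\alpha=f_1^2$. Deleting $u^\sigma$
and $v^{\sigma'}$ with $\sigma\neq\sigma'$ removes both terminals from one
copy and none from the other, so $\beta=f_0f_2$. Thus $L$ is a bipartite
repulsive link.

\paragraph{The case $1/2<\lambda<1$.}
Now the multiplicity $Q/2-1$ is negative, and we exploit its sign. Join two
copies of $\Theta_M$ in series by identifying a terminal of one with a
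terminal of the other. Let $\Gamma$ consist of $\ell$ copies of the resulting
graph in parallel, sharing their two outer terminals. The terminals of
$\Gamma$ lie on the same side of the bipartition.

Once more we compute first with $Q=2^k$, $k\geq 2$. If the terminals have
spins $x$ and $x'$, each of the $\ell$ copies contributes a fixed positive
multiple of $\sum_y p(x,y)^Mp(x',y)^M$. This sum equals
$$
\begin{array}{ll}
b_0=a_0^2+(Q-1)a_1^2 & \mbox{if $x=x'=0$,}\\[2pt]
b_1=a_0a_1+a_1\big((Q/2-1)a_2+(Q/2)a_3\big) &
\mbox{if exactly one of $x,x'$ is zero,}\\[2pt]
b_2=a_1^2+(Q/2-1)a_2^2+(Q/2)a_3^2 & \mbox{if $x=x'\neq 0$,}\\[2pt]
b_3=a_1^2+(Q/4-1)a_2^2+(Q/2)a_2a_3+(Q/4)a_3^2 &
\mbox{if $x,x'$ are distinct and nonzero.}
\end{array}
$$
In the last line we used that each value of $(x\cdot y,\,x'\cdot y)$ is taken
by $Q/4$ vectors $y$. With the common factor $(Q(1+\mu)^{6M})^{-\ell}$
omitted, we obtain
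\begin{equation}\label{eq:gamma}
\begin{split}
f_0&=b_0^\ell,\qquad Qf_1=b_0^\ell+(Q-1)b_1^\ell,\\
Q^2f_2&=b_0^\ell+2(Q-1)b_1^\ell+(Q-1)b_2^\ell+(Q-1)(Q-2)b_3^\ell.
\end{split}
\end{equation}
These are again identities between Laurent polynomials in $\lambda$, so they
hold for every $\lambda>0$. For $Q>1$, the number $f_0f_2-f_1^2$ therefore has
the same sign as
\begin{equation}\label{eq:sign}
(b_0b_2)^\ell+(Q-2)(b_0b_3)^\ell-(Q-1)b_1^{2\ell}.
\end{equation}

Fix $1<Q<2$, let $M\rightarrow\infty$, and put $\epsilon=(a_2/a_1)^2$.
By~\eqref{eq:order}, each of $\epsilon$, $a_3/a_2$ and $a_1^2/(a_0a_2)$ tends
to $0$. In particular,
$$
\frac{a_2}{a_0}=\epsilon\,\frac{a_1^2}{a_0a_2}=o(\epsilon)
\qquad\mbox{and}\qquad
\frac{a_1^2}{a_0^2}=\epsilon\left(\frac{a_1^2}{a_0a_2}\right)^2=o(\epsilon).
$$
Hence $b_0=a_0^2(1+o(\epsilon))$ and $b_1=a_0a_1(1+o(\epsilon))$, and so
$$
\frac{b_0b_2}{b_1^2}=1-(1-Q/2)\epsilon+o(\epsilon),\qquad
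\frac{b_0b_3}{b_1^2}=1-(1-Q/4)\epsilon+o(\epsilon).
$$
Since $Q<2$, we can fix $M$ so that $b_1>0$ and both ratios lie in $(0,1)$.
The last term of~\eqref{eq:sign} then dominates for large $\ell$, and it is
negative. Fix $\ell$ with $f_0f_2<f_1^2$.

Let $L$ be the disjoint union of two copies of $\Gamma$. The first has
terminals $u^+,v^+\in U$. The second has its sides exchanged and has terminals
$u^-,v^-\in W$. This time $\alpha=f_0f_2$ and $\beta=f_1^2$, so $L$ is a
bipartite repulsive link. This completes the proof of
Lemma~\ref{lem:link}.\qed

\section{Analysis of the single bond flip chain (proof of
Theorem~\ref{thm:mix})}\label{sec:mix}

The chain of Definition~\ref{def:chain} is lazy and reversible. Let $P$ be its
transition matrix. We use two standard bounds (see, e.\,g., Chapters~7 and~12
of~\cite{LP}). If the spectral gap is at least $g$, then
\begin{equation}\label{eq:upper}
\tau(\varepsilon)\leq\left\lceil\frac1g
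\ln\frac{1}{\varepsilon\min_S\pi(S)}\right\rceil.
\end{equation}
For every set of states ${\cal A}$ with $0<\pi({\cal A})\leq 1/2$,
\begin{equation}\label{eq:lower}
\tau(1/4)\geq\frac{\pi({\cal A})}
{4\sum_{S\in{\cal A},\,S'\notin{\cal A}}\pi(S)P(S,S')}.
\end{equation}

\subsection{Slow mixing for $\lambda<1$}

Let $G$ be a switch with no terminals, that is, $K_{N,N}$ with a leaf at every
vertex. We use the notation of the proof of Lemma~\ref{lem:switch}, with $H$
empty and $t=0$. For large $N$ that lemma gives $\Phi(G)\geq\kappa$. The event
$a=b$ is contained in ${\cal B}$, so \eqref{eq:bad} gives
$\pi(a=b)=e^{-\Omega(N)}$.

An automorphism of $G$ exchanges $a$ and $b$. Hence ${\cal A}=\{a>b\}$
satisfies $1/3\leq\pi({\cal A})\leq 1/2$ for large $N$. One step of the chain
changes $a-b$ by at most $1$, so every transition out of ${\cal A}$ ends in a
state with $a=b$. The sum in~\eqref{eq:lower} is thus at most $\pi(a=b)$, and
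$\tau(1/4)=e^{\Omega(N)}$.

\subsection{Rapid mixing for $\lambda\geq 1$}

Identify $E$ with $\{1,\dots,m\}$, and let $u(e)$ be the end of $e$ in $U$.
For $J,S\subseteq E$ define
$$
n_J(S)=\dim\{\xi\in\F_2^U\,|\,\xi^{\rm T}B_S=0\mbox{ and }
\xi_{u(e)}=0\mbox{ for all }e\in J\}.
$$
A row $u$ with $\xi_u=0$ does not contribute to $\xi^{\rm T}B_S$, so $n_J(S)$
does not depend on $S\cap J$. The same is then true of
$$
w_J(S)=\lambda^{-n_J(S)}\mu^{|S\setminus J|}/Z.
$$
Since $n_\emptyset(S)=|U|-\rk(B_S)$, we can choose the constant $Z$ so that
$w_\emptyset=\pi$. We abbreviate $w_{\{e\}}$ and $w_{\{e,f\}}$ to $w_e$ and
$w_{ef}$.

Call a family $h=(h_1,\dots,h_m)$ of real functions on $2^E$ {\em triangular}
if each $h_e(S)$ depends only on $S\cap\{1,\dots,e\}$ and changes sign when
$e$ is flipped. Triangular families form a vector space of dimension
$\sum_e 2^{e-1}=2^m-1$. Put $Dh=\sum_e w_eh_e$.

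\begin{lemma}\label{lem:energy}
Let $\lambda\geq 1$. Every triangular family $h$ satisfies
$$
\sum_{S}\frac{(Dh)(S)^2}{\pi(S)}\geq
\frac1\lambda\sum_S\sum_e\frac{(w_eh_e)(S)^2}{\pi(S)}.
$$
\end{lemma}

\begin{proof}
For $e<f$, flipping $f$ changes the sign of $h_f$ and preserves $h_e$ and
$w_{ef}$. Hence
\begin{equation}\label{eq:cancel}
\sum_S w_{ef}(S)h_e(S)h_f(S)=0\qquad\mbox{for all $e\neq f$.}
\end{equation}

Fix $S$. Let $\phi_e$ be the linear functional $\xi\mapsto\xi_{u(e)}$ on the
left null space of $B_S$. Then $n_\emptyset-n_J$ is the dimension of the span
of $\{\phi_e\,|\,e\in J\}$. So, for $e\neq f$,
$$
\frac{\pi\,w_{ef}}{w_ew_f}=
\begin{cases}1/\lambda & \mbox{if $\phi_e=\phi_f\neq 0$,}\\
1 & \mbox{otherwise.}\end{cases}
$$
Writing $v_e=w_eh_e$ and summing over ordered pairs, we get
$$
(Dh)^2-\pi\sum_{e\neq f}w_{ef}h_eh_f
=\sum_e v_e^2+\Big(1-\frac1\lambda\Big)
\Bigg(\sum_{\phi\neq 0}\Big(\sum_{e:\,\phi_e=\phi}v_e\Big)^2
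-\sum_{e:\,\phi_e\neq 0}v_e^2\Bigg)
\geq\frac1\lambda\sum_e v_e^2.
$$
Divide by $\pi(S)$, sum over $S$, and apply~\eqref{eq:cancel}.
\end{proof}

Lemma~\ref{lem:energy} shows that $D$ is injective on triangular families.
Each $w_eh_e$ changes sign when $e$ is flipped, so $\sum_S(Dh)(S)=0$. The
functions with sum zero also form a space of dimension $2^m-1$. Hence each of
them equals $Dh$ for some triangular $h$.

Let $\psi$ be a function with mean $0$ and variance $1$ under $\pi$, and
choose a triangular $h$ with $Dh=\pi\psi$. For $e\notin S$ write
$S+e=S\cup\{e\}$ and $\partial_e\psi(S)=\psi(S+e)-\psi(S)$. Then
$$
1=\sum_S\psi(S)(Dh)(S)
=\sum_e\sum_{S\not\ni e}(w_eh_e)(S+e)\,\partial_e\psi(S).
$$
Apply the Cauchy--Schwarz inequality with weights $1/\pi(S)+1/\pi(S+e)$. This
gives
$$
1\leq\Bigg(\sum_S\sum_e\frac{(w_eh_e)(S)^2}{\pi(S)}\Bigg)
\Bigg(\sum_e\sum_{S\not\ni e}\min\{\pi(S),\pi(S+e)\}\,
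\partial_e\psi(S)^2\Bigg).
$$
By Lemma~\ref{lem:energy} the first factor is at most $\lambda$. The second
factor is $2m$ times the Dirichlet form of the chain at $\psi$. So the
spectral gap is at least $1/(2\lambda m)$. Finally,
$\ln(1/\min_S\pi(S))=O(m)$, and \eqref{eq:upper} gives the bound on the mixing
time. This completes the proof of Theorem~\ref{thm:mix}.\qed

\section{The classification (proof of Theorem~\ref{thm:class})}
\label{sec:class}

The first item follows from Theorem~\ref{thm:mix} and
Remark~\ref{rem:sample}. The second follows from Theorem~\ref{thm:hard}. It
remains to treat $\lambda=1/2$.

Suppose that $\mu\leq 1$. By Lemma~\ref{lem:spin} with $k=1$, the number
$2^{|U|+|W|}\Phi(G)$ is the partition function of a two-spin system. An edge
has weight $(1-\mu)/(1+\mu)\in[0,1)$ if both its ends have spin $1$, and
weight $1$ otherwise. For $\mu=1$ this is \#{\sc BIS}. For $\mu<1$, exchanging
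the two spins on $W$ turns it into a ferromagnetic Ising model with local
fields, which is AP-reducible to \#{\sc BIS}~\cite{GJ07}.

For the hardness, let $\mu>0$ be any rational number. Let $F$ be a bipartite
graph on $[n]$ with sides $U_F$ and $W_F$, and let $\varepsilon$ be the desired
relative error. Let $k$ be a positive integer and put $t=kn$. The vertex set
of $H$ consists of disjoint sets $T_i^+,T_i^-$ of size $t$, for $i\in[n]$. For
each edge $\{i,j\}$ of $F$ with $i\in U_F$, add $k$ edges between $T_i^+$ and
$T_j^-$, in such a way that all edges of $H$ are disjoint. Attach switches as
in Corollary~\ref{cor:switches}. The resulting graph $G$ is bipartite.

Given $\sigma$, call $i\in U_F$ occupied if $\sigma_i=-$, and call $j\in W_F$
occupied if $\sigma_j=+$. Then $\Phi(H_\sigma)=\omega^{k\,e(\sigma)}$, where
$e(\sigma)$ counts the edges of $F$ with both ends occupied. So
$\sum_\sigma\Phi(H_\sigma)$ differs from the number of independent sets of $F$
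by at most $2^n\omega^k$. Choose $k$ and then $N$, both polynomial in $n$ and
$\log(1/\varepsilon)$, so that $2^n\omega^k$ and $ne^{-c_0N}$ are at most
$\varepsilon/10$. By Corollary~\ref{cor:switches}, an approximation of
$\kappa^{-n}\Phi(G)$ with relative error $\varepsilon/10$ approximates the
number of independent sets of $F$ with relative error $\varepsilon$.\qed

\section{Conclusions}

The identity of Ge and \v{S}tefankovi\v{c} places \#{\sc BIS} in a
two-parameter family. Theorem~\ref{thm:hard} limits how that family can be
used. Unless NP$=$RP, a method that gives an FPRAS for \#{\sc BIS} through
$R'_2$ must fail after an arbitrarily small change of $\lambda$, in either
direction. The same applies to any plan that samples at intermediate values of
$\lambda$ on the way from the trivial line $\lambda=1$ to $\lambda=1/2$.

Besides the complexity of \#{\sc BIS}, two cases with positive parameters
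remain open. In the first, the two-spin system of Section~\ref{sec:class} has
a negative edge weight.

\begin{question}
For which $\mu>1$ is it NP-hard to approximate $R'_2(G;1/2,\mu)$?
\end{question}

In the second, flipping an edge changes the matrix by rank two, and the proof
of Lemma~\ref{lem:energy} does not apply.

\begin{question}
Does $R_2(G;q,\mu)$ have an FPRAS on all graphs when $q>1$ and $\mu>0$?
\end{question}

\end{document}
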